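# From towers back to tunnels: the complete form of local Hamiltonians with quantum scars

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tunnels-to-towers framework assembles scarred Hamiltonians from a symmetric term, a symmetry generator, and a term that annihilates the scars. We prove a converse and classify the annihilating terms. Consider the fully polarized multiplet of any compact semisimple Lie group. If a Hamiltonian preserves it, and even one pair of sites does not interact, then the Hamiltonian is an on-site generator plus strictly local annihilators with the original supports. In every geometry, we count exactly the Hermitian annihilators that are not of Shiraishi–Mori form. For $q$-deformed SU(2) on an open chain, only a Zeeman term and Shiraishi–Mori terms are allowed. We next show that locality forces equal spacing in towers built on injective matrix product states, proving the equal spacing conjecture for the AKLT tower and its generalizations. Finally, we determine all finite-range Hamiltonians that preserve the spin-1 AKLT tower.

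## I. Introduction and General Framework

Highly excited eigenstates of a generic interacting system are expected to look thermal, as expressed by the eigenstate thermalization hypothesis [1]. Quantum many-body scars are rare exceptions, and they can produce persistent oscillations after a quench [2]. In several models, including the AKLT and spin-1 XY chains, they are known exactly and form equally spaced towers [3–5].

Shiraishi and Mori (SM) showed how to embed chosen states in a spectrum using local projectors that annihilate them [6]. O'Dea, Burnell, Chandran and Khemani [7] organized many towers through Hamiltonians

$$H=H_{\rm sym}+H_{\rm SG}+H_A, \tag{1}$$

and related constructions appear in Ref. [8]. The term $H_{\rm sym}$ has a degenerate multiplet, or tunnel. The generator $H_{\rm SG}$ splits it into a tower, and $H_A$ annihilates it. Some choices of $H_A$ annihilate the scars only "as a sum" and lie outside the SM form [5,7,9]. Reference [7] searched for these numerically.

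These constructions give sufficient conditions. Whether they are necessary was raised in Ref. [10], and there has been substantial recent progress. The parent Hamiltonians of the $W$ state are classified [11]. Equal spacing is proved for the Dicke tower and for related towers on product states and their locality-preserving deformations, with the AKLT case left as a conjecture [12]. For totally symmetric SU($N$) multiplets, Omiya obtained a Zeeman term plus local projectors multiplied by possibly long-ranged operators, and left strict locality open in general [13]. For a single injective matrix product state (MPS), the eigenvalue equation has a local characterization [14] and the as-a-sum terms have been counted [15].

In this work we obtain converses for all three main families of Ref. [7].

- **Lie group scars.** Invariance of the polarized multiplet forces Eq. (1), with $H_A$ a sum of strictly local annihilators. This settles the question of Ref. [13], for every compact semisimple group and every geometry. We also count all as-a-sum annihilators.
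- **$q$-deformed scars.** On an open chain, the SM form with a Zeeman term is exhaustive.
- **Generalized AKLT scars.** Equal spacing is forced, which proves the conjecture of Ref. [12]. For spin 1 we find the full set of Hamiltonians.

Section II collects the ingredients. Section III treats symmetric scars, Section IV treats AKLT scars, and Section V concludes. The longer proofs are in the appendices.

## II. Ingredients of the converse

### A. Locality and annihilation operators

Let $\Lambda$ be a set of $L$ sites with finite-dimensional Hilbert spaces $V_j$, and write $V_X=\bigotimes_{j\in X}V_j$. Fix any finite family of supports $X_\alpha$ covering $\Lambda$. An operator is *local* if it equals $\sum_\alpha h_\alpha$ with $h_\alpha$ supported on $X_\alpha$. On a chain, *range $R$* means $X_j=\{j,\dots,j+R-1\}$. We never assume that $H$ is translation invariant.

Given a scar space $\mathcal W$, let $\mathcal W_X$ be the smallest subspace of $V_X$ with $\mathcal W\subset\mathcal W_X\otimes V_{\Lambda\setminus X}$. Let $\Pi_X$ be its orthogonal projector, put $P_X=1-\Pi_X$, and abbreviate $\Pi_\alpha=\Pi_{X_\alpha}$ and $P_\alpha=P_{X_\alpha}$.

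An operator $a$ on $X$ annihilates $\mathcal W$ exactly when $a\Pi_X=0$. If $a$ is also Hermitian, it is an SM term $P_XhP_X$. Since $H_{\rm sym}$ is constant on $\mathcal W$, we absorb it into a constant and $H_A$.

### B. A two-point test

Suppose $a$ and $a'$ annihilate a state $|\psi\rangle$, and no $X_\alpha$ meets both of their supports. Then every local operator $K$ obeys

$$a\,a'K|\psi\rangle=0. \tag{2}$$

Indeed, $a$ and $a'$ commute, and each term of $K$ commutes with at least one of them. This is an operator version of the separated-particle arguments of Refs. [11,12]. It does not require $|\psi\rangle$ to be a product state.

### C. Telescoping annihilators

On a ring, let $B_j$ be Hermitian operators on $Y_j=\{j,\dots,j+R-2\}$ such that

$$\Pi_j(B_j-B_{j+1})\Pi_j=0. \tag{3}$$

Define the Hermitian operator

$$H_B=\sum_j i\,[B_j-B_{j+1},\Pi_j]. \tag{4}$$

Its $j$th term acts on $\mathcal W$ as $i(B_j-B_{j+1})$, so $H_B\mathcal W=0$. Subtracting $i(B_j-B_{j+1})$ from each term writes $H_B$ as a sum of non-Hermitian local annihilators. For a single MPS, this commutator form appears in Ref. [15].

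## III. Symmetric scars

### A. Lie group symmetric scars

Let $G$ be a compact connected semisimple Lie group, and let $U$ be a nontrivial irreducible representation with highest weight $\lambda$. Let $\mathcal C\subset U$ consist of the nonzero multiples of the coherent states, that is, of the $G$-orbit of the highest weight vector. Given injective linear maps $\iota_j:U\to V_j$, set

$$v_X=\bigotimes_{j\in X}\iota_jv,\qquad \mathcal W=\operatorname{span}\{v_\Lambda:v\in\mathcal C\}. \tag{5}$$

For isometric $\iota_j$, this is the multiplet that Ref. [7] builds on a maximally polarized base state. The maps $\iota_j$ account for the momenta of the raising operators and for unused on-site states. The space $\mathcal W_X$ is spanned by the $v_X$. Its dimension is $d_{|X|}$, where $d_m$ is the dimension of the irreducible representation with highest weight $m\lambda$.

We use three standard facts about the flag manifold $M=\mathcal C/\mathbb C^*$.

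- **(F1)** For $n\ge0$, every holomorphic function on $\mathcal C$ that is homogeneous of degree $n$ is linear in $v^{\otimes n}$. These functions are the sections of a line bundle $\mathcal O(n)$ on $M$, whose higher cohomology vanishes (Borel–Weil–Bott [16]).
- **(F2)** If $v\neq0$ and $v\otimes v\in\operatorname{span}\{w\otimes w:w\in\mathcal C\}$, then $v\in\mathcal C$ [17].
- **(F3)** An operator on $\mathcal W_X$ with zero expectation value in every $v_X$ is zero. This follows by analytic continuation in $v$ and $\bar v$.

**Result 1.** *Suppose some pair of sites lies in no common $X_\alpha$. If $H$ is local and $H\mathcal W\subset\mathcal W$, then*

$$H=\sum_jx_j+\sum_\alpha a_\alpha,\qquad a_\alpha\mathcal W=0, \tag{6}$$

*where $a_\alpha$ is supported on $X_\alpha$, and $x_j\iota_j=\iota_jx$ for a unique operator $x$ on $U$. Moreover, $e^{tx}\mathcal C=\mathcal C$ for all $t\in\mathbb C$. If the $\iota_j$ are isometries and $H$ is Hermitian, then $x$ is Hermitian.*

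To find $x$, identify $U$ with its images and fix $v\in\mathcal C$. The vector $\phi=Hv_\Lambda$ lies in $\mathcal W$, so it is a symmetric tensor. Let $\pi_j$ act on $U$ at site $j$ as the projector onto $v^\perp$. Equation (2) gives $\pi_i\pi_j\phi=0$ for one pair of sites, and hence, by symmetry, for all pairs. Therefore

$$Hv_\Lambda=\sum_{k}v^{\otimes(k-1)}\otimes y(v)\otimes v^{\otimes(L-k)}$$

for some $y(v)\in U$. The right side is an injective linear function of $y$ that depends holomorphically on $v$. Thus $y(v)$ is unique, holomorphic and homogeneous of degree one, and (F1) gives $y(v)=xv$.

It follows that $H=\sum_jx_j$ on $\mathcal W$. Exponentiating gives $(e^{tx}v)^{\otimes L}\in\mathcal W$, so $e^{tx}v\in\mathcal C$ by (F2). In the Hermitian isometric case $\langle v|x|v\rangle$ is real, and (F3) gives $x=x^\dagger$. Appendix A completes the proof by decomposing $H-\sum_jx_j$ into the $a_\alpha$.

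By the classification of automorphisms of flag manifolds [18], $x$ is a constant plus an element of the complexified Lie algebra of $G$, with three exceptions. These occur when a simple factor has highest weight proportional to that of the defining representation of Sp($2n$), the spinor of Spin($2n+1$), or the **7** of $G_2$. That factor must then be enlarged to SU($2n$), Spin($2n+2$) or Spin(7), respectively, which leaves the multiplet unchanged. A Hermitian $x$ can be rotated into a Cartan subalgebra, so $\sum_jx_j$ is the $H_{\rm SG}$ of Eq. (1), up to a constant.

The hypothesis on the supports is optimal. If every pair of sites interacts, the square of a collective generator is local and preserves $\mathcal W$, but it is not of the form (6).

### B. Counting as-a-sum annihilators

The $a_\alpha$ in Eq. (6) need not be Hermitian, and the obstruction to making them so is topological. Let $\mathcal N_m$ be the simplicial complex whose simplices are the collections of supports $X_\alpha$ with at least $m$ sites in common. Write $\mathsf H_1$ for first homology.

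**Result 2.** *For isometric $\iota_j$ and arbitrary supports, the real vector space of Hermitian local annihilators of $\mathcal W$, modulo sums $\sum_\alpha P_\alpha h_\alpha P_\alpha$, has dimension*

$$\sum_{m\ge1}\left(d_m^2-d_{m-1}^2\right)\dim\mathsf H_1(\mathcal N_m;\mathbb R). \tag{7}$$

Appendix A proves this and evaluates it in the following cases.

*Open chains.* The count is zero for every range, so the SM form is exhaustive.

*Two-site interactions.* On a connected simple graph with $n_e$ edges, the count is $(n_e-L+1)(d_1^2-1)$. On a spin-1/2 ring this gives the three Dzyaloshinskii–Moriya terms [9]. On an SU(3) ring it gives eight, the number found numerically in Ref. [7].

*Rings.* For range $R$ and $L>2R$, the count is $d_{R-1}^2-1$, which is $R^2-1$ for spin 1/2. Every Hermitian $H$ of range $R$ preserving $\mathcal W$ is

$$H=\sum_jx_j+\sum_jP_jh_jP_j+H_B. \tag{8}$$

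Here the $B_j$ are copies of one uniquely determined traceless Hermitian operator $B$ on the $(R-1)$-site multiplet.

### C. $q$-deformed towers

Place a spin-$S$ representation of SU$_q$(2), possibly embedded in a larger space, on each site of an open chain. Take $S\ge1/2$, $q>0$ and $q\ne1$. The tower of Ref. [7] is generated from the fully polarized down state by

$$\tilde Q^+=\sum_jT_j,\qquad T_j=e^{i\phi_j}\,q^{-\sum_{l<j}Q^z_l}\,\tilde Q^+_j\,q^{\sum_{l>j}Q^z_l}. \tag{9}$$

**Result 3.** *For $L>R$, every Hermitian $H$ of range $R$ that preserves the span of this tower has the form*

$$H=E+\omega Q^z+\sum_jP_jh_jP_j. \tag{10}$$

We first put the tower in product form, as is familiar for XXZ kink states [19]. Since $T_iT_j=q^2T_jT_i$ for $i<j$, the $q$-binomial theorem gives

$$(\tilde Q^+)^n=[[n]]!\sum_{m_1+\dots+m_L=n}\frac{T_L^{m_L}\cdots T_1^{m_1}}{\prod_j[[m_j]]!},\qquad [[m]]=\frac{1-q^{2m}}{1-q^2}.$$

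On the base state, the tails in Eq. (9) contribute $q$ to the power

$$-\tfrac12\Big(n^2-\sum_jm_j^2\Big)+S\sum_jm_j(2j-L-1).$$

The $n$th scar is therefore proportional to the coefficient $|\chi_n\rangle$ of $z^n$ in

$$\bigotimes_j\sum_{m=0}^{2S}c_m\left(ze^{i\phi_j}q^{2Sj}\right)^m|m-S\rangle_j, \tag{11}$$

where the $c_m$ are nonzero and independent of $j$. This is Eq. (5) for ordinary SU(2), with diagonal but non-isometric $\iota_j$.

Result 1 now gives $x\in\mathbb C\oplus\mathfrak{sl}_2(\mathbb C)$. With $N=2SL$, this means

$$H|\chi_n\rangle=(E_0+\omega n)|\chi_n\rangle+\xi(n+1)|\chi_{n+1}\rangle+\eta(N-n+1)|\chi_{n-1}\rangle .$$

Put $\nu_n=\langle\chi_n|\chi_n\rangle$. Hermiticity requires $\xi(n+1)\nu_{n+1}=\bar\eta(N-n)\nu_n$. Unless $\xi=\eta=0$, this forces $\sum_n\nu_nt^n=\nu_0(1+ct)^N$, which has a single distinct zero. However, Eq. (11) gives

$$\sum_n\nu_nt^n=\prod_jp(q^{4Sj}t),\qquad p(t)=\sum_m|c_m|^2t^m,$$

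which has at least two distinct zeros. Hence $\xi=\eta=0$. For a suitable $E$, the operator $H-E-\omega Q^z$ is then a Hermitian annihilator. Appendix A shows that on an open chain it has the SM form, for any $\iota_j$.

## IV. Generalized AKLT Scars

### A. Equal spacing on matrix product base states

Let $|\psi_0\rangle=\operatorname{Tr}(ZA\cdots A)$ be an MPS on a ring or an open chain, with boundary matrix $Z\neq0$. Assume $A$ is injective, meaning that products of $\ell_0$ of its matrices span the full matrix algebra. Let

$$Q^+=\sum_je^{ikj}O_j,$$

where the $O_j$ are commuting translates of a nilpotent operator of range $r$. Assume also that some finite-range operator $a$ annihilates the block $A\cdots A$, while $[a,Q^+]$ does not. Set $|\psi_n\rangle=(Q^+)^n|\psi_0\rangle$, and let $N$ be the last index with $|\psi_N\rangle\ne0$.

**Result 4.** *There is a length $L_0=O(R^2)$, with constants depending only on $A$, $O$ and $a$, such that the following holds for $L\ge L_0$. If $H$ has range $R$ and $H|\psi_n\rangle=E_n|\psi_n\rangle$ for $0\le n\le N$, then $E_n=E_0+n\omega$.*

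As in Refs. [9,12,20], consider the nested commutators $K_0=H$ and $K_{m+1}=[K_m,Q^+]$. Since the $O_j$ commute, only those overlapping a given term of $H$ enter its commutators. All $K_m$ thus have range $R'=R+2r-2$, and nilpotency gives $K_m=0$ beyond some order $D=O(R)$. Expanding the commutators gives, for $m\le N$,

$$K_m|\psi_0\rangle=\delta_m|\psi_m\rangle,\qquad \delta_m=\sum_{n=0}^m(-1)^{m-n}\binom mnE_n. \tag{12}$$

In particular, $\delta_m=0$ for $D<m\le N$.

Now take $2\le m\le\min(D,N)$, and place $m$ translates $a_1,\dots,a_m$ of $a$. Enlarge each support by $r-1$ sites on both sides. Separate the enlarged supports from one another, and from the position of $Z$, by at least $\max(R',\ell_0)$ sites. This is possible for $L\ge L_0=O(R^2)$. Equation (2) gives $a_1\cdots a_mK_m|\psi_0\rangle=0$.

On the other hand,

$$e^{-zQ^+}a_1\cdots a_m\,e^{zQ^+}=\prod_i\left(a_i+z[a_i,Q^+]+\cdots\right).$$

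The factors have disjoint supports, and each $a_i$ annihilates $|\psi_0\rangle$. Comparing the lowest power of $z$ yields

$$a_1\cdots a_m|\psi_m\rangle=m!\prod_i[a_i,Q^+]\,|\psi_0\rangle. \tag{13}$$

This vector is nonzero. To see why, choose on each enlarged support a configuration for which $[a_i,Q^+]A\cdots A$ is a nonzero matrix $C_i$. By injectivity, contracting the gaps can insert arbitrary matrices $M_i$, and $\operatorname{Tr}(ZM_0C_1M_1\cdots C_mM_m)\ne0$ for a suitable choice.

Hence $\delta_m=0$ for all $2\le m\le N$. Newton's formula $E_n=\sum_m\binom nm\delta_m$ proves Result 4.

The spin-$S$, $q$-deformed and SO($2S+1$) AKLT models have injective ground states, and their ladder operator is $\sum_j(-1)^j(S_j^+)^{2S}/(2S)!$. Reference [7] shows that its two-site restriction maps the ground state bond space $\mathcal G$ onto a nonzero space orthogonal to $\mathcal G$. We may therefore take $a$ to project onto $\mathcal G^\perp$. On long chains, every finite-range Hamiltonian with one of these towers as eigenstates is thus a constant, plus a multiple of $S^z$, plus an annihilator $H_A$.

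### B. All Hamiltonians for the spin-1 AKLT tower

For spin 1 we need only assume that the scar space is invariant, and we can determine $H_A$. Reference [7] found that the alternating AKLT Hamiltonian

$$H_{\rm alt}=\sum_j(-1)^jP^{(2)}_{j,j+1}$$

annihilates the tower, where $P^{(2)}$ projects onto total spin 2. This operator turns out to be exceptional.

**Result 5.** *Let $R\ge3$, and let $\mathcal W$ be the span of the spin-1 AKLT tower on a ring of even length $L\ge4R+2$. A Hermitian $H$ of range $R$ preserves $\mathcal W$ if and only if*

$$H=E+\omega S^z+\kappa H_{\rm alt}+\sum_jP_jh_jP_j+H_B, \tag{14}$$

*with Hermitian $h_j$ and with $B_j$ obeying Eq. (3). The numbers $E,\omega,\kappa$ are real and unique. The operator $H_{\rm alt}$ is not a sum of annihilators supported on the $X_j$, even non-Hermitian ones.*

Appendix B shows that $H=E+\omega S^z$ on $\mathcal W$, and Appendix C classifies the remainder.

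Two features distinguish this tower from the SU(2) multiplets. First, no Hermitian operator of range $R$ that preserves $\mathcal W$ can mix its levels, so no SU(2) with such generators acts nontrivially on it. Second, strictly local annihilators miss exactly one direction, spanned by $H_{\rm alt}$. There is no such direction for symmetric scars, by Result 1, or for a single injective MPS [14,15].

## V. Conclusions and Outlook

For the main families of Ref. [7], the decomposition (1) is a consequence of locality. The annihilating terms of Lie group scars are governed by the loops in the interaction pattern. The spin-1 AKLT tower admits one further term that no regrouping makes strictly local.

Several cases remain open. We have not classified Hamiltonians for non-polarized multiplets or for $q$-deformed groups of higher rank. For the generalized AKLT towers other than the ordinary spin-1 tower, we have fixed the spectrum but not classified $H_A$. For spin 1, we have not counted the solutions of the linear condition (3). Our results also make no claim about thermalization outside the scar space.

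## Appendix A: Annihilators of symmetric scars

Let $F$ assign a vector space $F(X)$ to each $X\subset\Lambda$, with compatible maps $F(X)\to F(X')$ for $X\subset X'$. Define

$$C_k(F)=\bigoplus_{\alpha_0<\dots<\alpha_k}F(X_{\alpha_0}\cap\dots\cap X_{\alpha_k}),$$

including empty intersections. The simplicial boundary $\partial$ makes this a finite complex, with homology $\mathsf H_k(F)$. We study the sequence

$$\cdots\to C_1(F)\to C_0(F)\to F(\Lambda). \tag{A1}$$

Call $F$ *split* if $F(X)=\bigoplus_{J\subset X}F_J$, with the obvious inclusions. In that case (A1) is exact at every $C_k$. The reason is that its $J$-summand is $F_J$ tensored with the augmented chain complex of the full simplex on $\{\alpha:J\subset X_\alpha\}$.

### 1. Strictly local annihilators

Take $F(X)=\operatorname{Hom}(\mathcal W_X,V_X)$, the operators on $X$ modulo annihilators. By (F1), sending $b$ to the function $v\mapsto bv_X$ identifies $F(X)$ with the sections of the vector bundle

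$$\mathcal E(X)=V_X\otimes\mathcal O(|X|).$$

The maps $F(X)\to F(X')$ come from bundle maps, namely multiplication by $v_{X'\setminus X}$.

At a point of $M$, choose a complement of $\iota_jv$ in each $V_j$. Expanding the tensor products shows that the fibers of $\mathcal E$ are split. Hence (A1) is an exact sequence of vector bundles for $\mathcal E$.

Let $\mathcal Z_k$ be the kernel at $C_k(\mathcal E)$. For $k\ge0$ we have exact sequences

$$0\to\mathcal Z_{k+1}\to C_{k+1}(\mathcal E)\to\mathcal Z_k\to0 .$$

The middle term has no higher cohomology, by (F1). By descending induction on $k$, the same holds for every $\mathcal Z_k$. Every section of $\mathcal Z_k$ therefore lifts to a section of $C_{k+1}(\mathcal E)$, so (A1) is exact for $F$.

Suppose $\sum_\alpha h_\alpha$ annihilates $\mathcal W$. Exactness at $C_0$ provides operators $b_{\alpha\beta}=-b_{\beta\alpha}$ on $X_\alpha\cap X_\beta$ such that

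$$a_\alpha=h_\alpha-\sum_\beta b_{\alpha\beta}$$

annihilates $\mathcal W$. Since $\sum_\alpha a_\alpha=\sum_\alpha h_\alpha$, Result 1 follows.

### 2. Hermitian annihilators

The *symbol* of an operator $b$ on $X$ is the function $\langle v_X|b|v_X\rangle/\langle v_X|v_X\rangle$ on $M$. Let $\mathcal P(X)$ be the real space of symbols of Hermitian operators on $X$. Taking the imaginary part of the symbol gives an exact sequence of real vector spaces

$$0\to F_{\rm h}(X)\to F(X)\to\mathcal P(X)\to0, \tag{A2}$$

compatible with inclusions.

The kernel $F_{\rm h}(X)$ consists of the classes with a Hermitian representative. Indeed, if $b$ has a real symbol, then $\Pi b\Pi$ is Hermitian by (F3), where $\Pi=\Pi_X$. The Hermitian operator $b\Pi+\Pi b^\dagger-\Pi b\Pi$ then agrees with $b$ on $\mathcal W_X$. Thus $F_{\rm h}(X)$ is the space $\operatorname{Herm}(X)$ of Hermitian operators on $X$, modulo SM terms.

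Separating the identity from the traceless operators on each site shows that $\operatorname{Herm}$ is split. So $\mathsf H_0(\operatorname{Herm})$ is the space of Hermitian local operators, and $\mathsf H_0(F_{\rm h})$ is that space modulo sums of SM terms.

We showed above that $\mathsf H_1(F)=0$ and that $\mathsf H_0(F)$ embeds in $F(\Lambda)$. The long exact sequence of (A2) now gives

$$\frac{\{\text{Hermitian local annihilators}\}}{\{\text{sums of SM terms}\}}=\ker\big(\mathsf H_0(F_{\rm h})\to\mathsf H_0(F)\big)\cong\mathsf H_1(\mathcal P). \tag{A3}$$

Explicitly, $\sum_\alpha h_\alpha$ is sent to the cycle formed by the imaginary parts of the symbols of the $b_{\alpha\beta}$. Equation (A3) holds for arbitrary injective $\iota_j$.

For isometric $\iota_j$, the space $\mathcal P(X)$ depends only on $m=|X|$. These spaces increase with $m$ and have dimension $d_m^2$, by (F3). Choose successive complements $\mathcal P'_m$, so that $\mathcal P(X)=\bigoplus_{m\le|X|}\mathcal P'_m$. Then

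$$\mathsf H_1(\mathcal P)=\bigoplus_{m\ge0}\mathsf H_1(\mathcal N_m;\mathbb R)\otimes\mathcal P'_m. \tag{A4}$$

Since $\mathcal N_0$ is a full simplex, this proves Result 2.

### 3. Graphs and chains

For two-site supports, $\mathcal N_1$ is homotopy equivalent to the interaction graph by the nerve theorem, and $\mathcal N_2$ has no edges. This gives the stated count.

On an open chain, $X_i\cap X_k\subset X_j$ whenever $i<j<k$. Every 1-cycle of $\mathcal P$ is therefore homologous to one supported on the edges $(j,j+1)$. Starting at the left end, the cycle condition forces each coefficient to vanish. Thus $\mathsf H_1(\mathcal P)=0$ for any $\iota_j$.

On a ring with $L>2R$, the simplices of $\mathcal N_m$ for $m\ge1$ are the subsets of $R-m+1$ consecutive labels. There are no edges for $m\ge R$. For $1\le m<R$, every edge is homologous to a path of edges $(j,j+1)$, so the loop around the ring generates $\mathsf H_1$. This loop is not a boundary, because signed displacement is a cocycle that takes the value $L$ on it. Equation (7) thus sums to $d_{R-1}^2-1$.

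Copies $B_j$ of one operator $B$ have equal symbols, so they obey Eq. (3) by (F3). Under (A3), $H_B$ corresponds, up to orientation, to the loop multiplied by the symbol of $B$. By (A4), traceless operators $B$ represent every class exactly once. This proves Eq. (8).

## Appendix B: Action of a local Hamiltonian on the spin-1 AKLT tower

Here $Q^+=\sum_j(-1)^j|+\rangle\langle-|_j$. The AKLT tensor is $\sqrt2|+\rangle\sigma^+-|0\rangle\sigma^z-\sqrt2|-\rangle\sigma^-$. At site $j$, multiply it by $(\sigma^z)^{j-1}$ on the left and by $(\sigma^z)^j$ on the right. In the basis $e_\pm=(-1)^j\sqrt2|\pm\rangle$, $e_0=-|0\rangle$, we obtain

$$e^{zQ^+}|\psi_0\rangle=\operatorname{Tr}A_1(z)\cdots A_L(z),$$

$$A_j(z)=e_+u_j+e_0\mathbb 1+e_-\sigma^-,\qquad u_j=\sigma^++(-1)^jz\sigma^-. \tag{B1}$$

Note that $u_j^2=(-1)^jz$ and $u_1u_2=-u_2u_1=z\sigma^z$.

**A local operator cannot climb two levels from the base.** Suppose $K$ has range $R$ and $K|\psi_0\rangle=\gamma|\psi_d\rangle$ with $2\le d\le N$. We claim $\gamma=0$.

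For $d>R$ this holds because $K$ changes $S^z$ by at most $2R$. For $d\le R$, recall that the projector onto $|++\rangle$ annihilates $|\psi_0\rangle$. By Eq. (2), $K|\psi_0\rangle$ contains no configuration with $++$ on both $(1,2)$ and $(2R+1,2R+2)$.

But $|\psi_d\rangle$ contains such a configuration. Put $e_+$ on sites $1,\dots,2d-1$ and on $2R+1,2R+2$, put $e_-$ on site $2d$, and put $e_0$ elsewhere. Its amplitude in (B1) is $z^d$. This proves the claim.

**The action on $\mathcal W$.** Let $H_c$ be the part of $H$ that raises $S^z$ by $2c$. It has range $R$, and $H_c|\psi_n\rangle=f_c(n)|\psi_{n+c}\rangle$ for some numbers $f_c(n)$. We set $f_{-1}(0)=f_{-1}(N+1)=0$.

For $c\ge-1$ and $0\le m+c\le N$, apply the $m$-fold commutator of $H_c$ with $Q^+$ to $|\psi_0\rangle$. As in Eq. (12), the result is $|\psi_{m+c}\rangle$ times the $m$th finite difference of $f_c$ at zero. This commutator has range $R$, so the difference vanishes whenever $m+c\ge2$. Consequently,

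$$f_c=0\ \ (c\ge2),\qquad f_1=\xi,\qquad f_0(n)=E+2\omega n,\qquad f_{-1}(n)=\eta\,n(N+1-n).$$

Put $\nu_n=\langle\psi_n|\psi_n\rangle$ and $t=|z|^2$. Hermiticity gives $\xi\nu_n=\bar\eta\,n(N+1-n)\nu_{n-1}$. If $\xi\ne0$, then $\bar\eta/\xi>0$ and

$$\|e^{zQ^+}\psi_0\|^2=\sum_n\frac{\nu_nt^n}{(n!)^2}=\nu_0\left(1+\frac{\bar\eta}{\xi}t\right)^N .$$

This polynomial has a real zero.

We compare it with the transfer map $\rho\mapsto2u_j\rho u_j^\dagger+\rho+2\sigma^-\rho\sigma^+$. On diagonal matrices this map is independent of $j$, with eigenvalues $1\pm2\sqrt{1+t}$. On off-diagonal matrices, two consecutive maps multiply to $1-4t$. Hence

$$\|e^{zQ^+}\psi_0\|^2=(1+2\sqrt{1+t})^L+(1-2\sqrt{1+t})^L+2(1-4t)^{L/2}. \tag{B2}$$

This polynomial is positive on the whole real line:

- For $t\ge0$, it is the squared norm of a nonzero vector.
- For $-1\le t<0$, all terms are nonnegative and the last is positive.
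- For $t<-1$, we have $|1\pm2\sqrt{1+t}|^2=-3-4t<1-4t$, so the last term dominates.

Therefore $\xi=0$. The restriction of $H$ to $\mathcal W$ is then triangular in the orthogonal basis $|\psi_n\rangle$. Being Hermitian, it is diagonal and equals $E+\omega S^z$.

## Appendix C: Annihilators of the spin-1 AKLT tower

Write $H_A=H-E-\omega S^z=\sum_jh_j$ with Hermitian $h_j$. Let $A_X$ be the product of the tensors (B1) over an interval $X$, and put $n=R-1\ge2$.

Each coefficient of the polynomial $e^{-zQ^+}H_Ae^{zQ^+}$ has range $R$ and annihilates $|\psi_0\rangle$. Apply Appendix D to each coefficient, then act with the on-site operator $e^{zQ^+}$. This gives tensors $\Gamma_j$ on $Y_j$, polynomial in $z$, such that

$$h_jA_{X_j}=\Gamma_jA_{j+n}-A_j\Gamma_{j+1}. \tag{C1}$$

We must decide whether $\Gamma_j=b_jA_{Y_j}$ for operators $b_j$ independent of $z$.

### 1. Tensors produced by local operators

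Assign weight $2$ to $z$, weight $\pm1$ to $\sigma^\pm$, and weight $0$ to constant diagonal matrices. The polynomial matrices of any weight $w\ge0$ form a two-dimensional space. Multiplication by $u_j$ is injective, so it maps this space onto the space of weight $w+1$. The only polynomial matrices of negative weight are multiples of $\sigma^-$.

For $|X|\ge2$, the components of $A_X$ span exactly the polynomial matrices of weight less than $|X|$, together with $\prod_{j\in X}u_j$. For two sites this is checked directly: the span is that of

$$\sigma^-,\quad \mathbb 1,\quad \sigma^z,\quad \sigma^+,\quad z\sigma^-,\quad z\sigma^z .$$

Multiplying by $\mathbb 1$ and $u_j$ gives the inductive step.

To simplify this criterion, let $j$ run over the positive integers, with periodic data. Set $g_j=u_1\cdots u_{j-1}$. For a tensor $\Gamma$ on sites $i,\dots,k$, define $\hat\Gamma=g_i\Gamma g_{k+1}^{-1}$, which is a Laurent polynomial in $z$. Then:

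> A polynomial tensor $\Gamma$ on an interval $X$ with $|X|\ge2$ equals $bA_X$ for some operator $b$ exactly when $\hat\Gamma$ has no positive weights and its weight-zero components are scalar matrices.

We also have

$$\hat A_j=e_+\mathbb 1+e_0m_j+e_-m_j',\qquad m_j=g_ju_j^{-1}g_j^{-1}=\pm u_j/z,$$

where $m_j$ has weight $-1$ and $m'_j$ has weight $-2$. Anticommutation of $u_1$ and $u_2$ gives $m_{j+2}=-m_j$.

### 2. Isolating the alternating term

By the criterion and (C1), the tensor $\hat\Gamma_j\hat A_{j+n}-\hat A_j\hat\Gamma_{j+1}$ has no positive weights, and its weight-zero components are scalar.

Let $p$ be the largest weight in any $\hat\Gamma_j$, and suppose $p\ge1$. Denote the parts of weight $p$ and $p-1$ by $\gamma_j$ and $\gamma'_j$. At weight $p$,

$$\gamma_j\otimes e_+=e_+\otimes\gamma_{j+1}. \tag{C2}$$

Iterating this $n$ times shows that $\gamma_j=e_+^{\otimes n}c$, with a matrix $c$ independent of $j$. At weight $p-1$, the tensor

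$$\gamma'_j\otimes e_+-e_+\otimes\gamma'_{j+1}+(e_+^{\otimes n}\otimes e_0)\,c\,m_{j+n}-(e_0\otimes e_+^{\otimes n})\,m_jc$$

has scalar components. Take its component with $e_0$ at a site $k>n$ and $e_+$ elsewhere, and sum over $j=k-n,\dots,k$. The $\gamma'$ terms cancel, so $cm_k-m_kc$ is scalar. Being traceless, it vanishes.

Thus $c$ commutes with $u_1$ and $u_2$, and hence with $\sigma^\pm$. It is therefore a multiple of $z^{p/2}\mathbb 1$, with $p$ even. Subtracting $cA_{Y_j}$ from every $\Gamma_j$ preserves (C1) and lowers $p$. Repeating this, we may assume that no positive weights remain.

The traceless parts of the weight-zero components of $\hat\Gamma_j$ again satisfy (C2). They consequently equal $e_+^{\otimes n}\kappa\sigma^z/2$ for a single complex number $\kappa$. This number is the only obstruction to the criterion.

We now evaluate it for $H_{\rm alt}$. The product $A_jA_{j+1}$ is linear in $z$. Its constant term has total spin at most 1. Its linear term involves only $|++\rangle$ and $|+0\rangle+|0+\rangle$, which have spin 2. Hence

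$$P^{(2)}_{j,j+1}A_jA_{j+1}=z\partial_z(A_jA_{j+1}),$$

and (C1) holds for $H_{\rm alt}$ with

$$\Gamma_j=(-1)^j(z\partial_zA_j)A_{j+1}\cdots A_{j+n-1}.$$

These $\hat\Gamma_j$ have no positive weights. The weight-zero matrix in $\hat\Gamma_1$ is $z\sigma^-u_1^{-1}=(\sigma^z-\mathbb 1)/2$, so $H_{\rm alt}$ has $\kappa=1$.

The criterion therefore applies to $H_A-\kappa H_{\rm alt}$. It gives operators $b_j$ on $Y_j$ such that

$$a_j=h_j-\kappa(-1)^jP^{(2)}_{j,j+1}-b_j+b_{j+1} \tag{C3}$$

annihilates $\mathcal W$. Thus $H_A=\kappa H_{\rm alt}+\sum_ja_j$.

### 3. The coefficient $\kappa$ is real and unique

By injectivity on the rest of the ring, any annihilator of $\mathcal W$ supported on $X_j$ annihilates $A_{X_j}$. It then annihilates the parts of $\hat A_{X_j}$ of weight $0$ and $-1$ separately.

Let $|0_k\rangle$ have spin $0$ at site $k$ and spin $+$ elsewhere. Since $m_1$ and $m_2$ are linearly independent and $m_{k+2}=-m_k$, the annihilator kills three states on $X_j$:

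$$|+\cdots+\rangle,\qquad \sum_{k\text{ even}}(-1)^{\lfloor k/2\rfloor}|0_k\rangle,\qquad \sum_{k\text{ odd}}(-1)^{\lfloor k/2\rfloor}|0_k\rangle .$$

Repeat all local terms periodically on a ring of length $2L$. This is a well-defined linear operation on range-$R$ operators, and it preserves Hermiticity. Indeed, the expansion in strings of traceless on-site operators is unique, and each string lifts unambiguously when $L>2R$.

Because $2L$ is divisible by four, every lifted local annihilator kills

$$|\mu\rangle=\sum_{k=1}^{2L}(-1)^{\lfloor k/2\rfloor}|0_k\rangle.$$

For such extra zero modes of the local projectors, see also Ref. [10]. In contrast,

$$H_{\rm alt}|0_k\rangle=\tfrac12(-1)^k\big(|0_{k+1}\rangle-|0_{k-1}\rangle\big),$$

which gives $H_{\rm alt}|\mu\rangle=|\mu\rangle$. So $\kappa$ is the eigenvalue of the lifted $H_A$ on $|\mu\rangle$. It is therefore real and unique, and $H_{\rm alt}$ is not a sum of local annihilators.

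### 4. The Hermitian form

Write $b_j=r_j+iB_j$ with $r_j$ and $B_j$ Hermitian. Define the Hermitian operator

$$h'_j=h_j-\kappa(-1)^jP^{(2)}_{j,j+1}-r_j+r_{j+1}.$$

Equation (C3) reads $h'_j\Pi_j=i(B_j-B_{j+1})\Pi_j$. Multiplying on the left by $\Pi_j$ equates a Hermitian operator with an anti-Hermitian one. Both must vanish, which is Eq. (3).

It follows that $h'_j-i[B_j-B_{j+1},\Pi_j]$ is Hermitian and annihilates $\mathcal W$, so it is an SM term. Summing over $j$ gives Eq. (14). Conversely, every term of Eq. (14) preserves $\mathcal W$. This proves Result 5.

## Appendix D: Telescoping for the AKLT ground state

We need a version of the local eigenvalue equation of Ref. [14] that allows site-dependent terms and has an explicit bound on $L$. We prove it directly.

Let $A=e_+\sigma^++e_0\mathbb 1+e_-\sigma^-$ and $L\ge4R+2$. For a tensor $\Theta$ on an interval, let $\langle\Theta\rangle$ be the ring MPS with $\Theta$ replacing the corresponding block of $A$'s. We show that if tensors $\Theta_j$ on $X_j$ satisfy $\sum_j\langle\Theta_j\rangle=0$, then

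$$\Theta_j=\Gamma_jA-A\Gamma_{j+1},\qquad\Gamma_{j+L}=\Gamma_j, \tag{D1}$$

for some tensors $\Gamma_j$ on $Y_j$.

We use two contractions. Taking the $e_0$ component at a site turns $A$ into $\mathbb 1$; we call this *erasing* the site. Also, the components of $AA$ span all $2\times2$ matrices, so there are two-site functionals $f_Z$, linear in $Z$, with $f_Z(AA)=Z$.

**Solving on an arc.** Let $I$ be an arc of $L-2R$ sites. Apply $f_Z$ to the two central sites of its complement, and erase the $R-1$ sites on either side of them. No $\Theta_j$ meets both the central pair and $I$. Since $Z$ is arbitrary, we obtain

$$\sum_{X_j\subset I}A\cdots\Theta_j\cdots A=\Gamma A\cdots A-A\cdots A\,\Gamma'+\Phi(A_I). \tag{D2}$$

Here $\Gamma$ and $\Gamma'$ occupy the first and last $R-1$ sites of $I$. The linear map $\Phi$ acts on the matrix indices and collects the terms that meet the central pair.

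Apply $f_{Z_1}$ to the first two sites of $I$ and $f_{Z_2}$ to the last two, and erase the rest. No local term meets both pairs, so

$$\Phi(Z_1Z_2)=D_1(Z_1)Z_2+Z_1D_2(Z_2)$$

for some linear maps $D_1,D_2$. Setting $Z_1$ or $Z_2$ to $\mathbb 1$ and eliminating the $D_i$ gives

$$\Phi(Z_1Z_2)=\Phi(Z_1)Z_2+Z_1\Phi(Z_2)-Z_1\Phi(\mathbb 1)Z_2 .$$

Thus $Z\mapsto\Phi(Z)-\Phi(\mathbb 1)Z$ is a derivation of a matrix algebra, and is therefore inner. Hence $\Phi(Z)=M_1Z+ZM_2$ for fixed matrices $M_1,M_2$, and $\Phi(A_I)$ can be absorbed into $\Gamma$ and $\Gamma'$.

Label the first site of $I$ as 1 and put $\Gamma_1=\Gamma$. Every term in (D2), other than those containing $\Theta_1$ and $\Gamma_1$, begins with $A$. Erasing the sites beyond $R$ gives $\Gamma_1A-\Theta_1=A\Gamma_2$ for some $\Gamma_2$. Substituting this and erasing site 1 gives the same identity on a shorter arc. Iterating solves the first equation of (D1) for all $X_j\subset I$.

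**Closing the ring.** Suppose two solutions share $t\ge R+1$ consecutive equations. Their difference obeys $\Delta_jA=A\Delta_{j+1}$, so $\Delta_jA^t=A^t\Delta_{j+t}$. At least two sites lie between the supports of $\Delta_j$ and $\Delta_{j+t}$. Apply $f_Z$ to two adjacent such sites, and erase all other sites outside $Y_j$. This gives

$$\Delta_jZ=A^{R-1}Zc$$

for a fixed matrix $c$. Taking $Z=\mathbb 1$ shows $\Delta_j=A^{R-1}c$. Erasing $Y_j$ then shows $cZ=Zc$, so $c$ is scalar. By the recursion, the difference is $cA^{R-1}$ throughout.

Arcs shifted by one site share $L-3R\ge R+1$ equations, so their solutions can be matched by such a shift. Continuing around the ring defines $\Gamma_j$ for all $j\ge1$. The same uniqueness argument gives $\Gamma_{j+L}-\Gamma_j=cA^{R-1}$ for a scalar $c$. Finally,

$$0=\sum_{j=1}^L\langle\Theta_j\rangle=\langle\Gamma_1\rangle-\langle\Gamma_{L+1}\rangle=-c|\psi_0\rangle .$$

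Hence $c=0$, which proves (D1).
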